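\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Kummer attractors need not be algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Tripathy showed, assuming the Zilber-Pink conjecture, that in every odd dimension other than $1,3,5,9$ some attractor Calabi-Yau variety is not defined over $\qbar$. We give a short unconditional proof, with an explicit isolated attractor in each odd dimension at least $5$. The only arithmetic input is Schneider's theorem on the $j$-function.
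\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
This note concerns a prediction that grew out of the study of black holes in string theory.

\begin{conj}[{Moore \cite[Conjecture 8.2.2]{Moo}}]\label{conj:moore}
Every attractor Calabi-Yau threefold has a model over $\qbar$.
\end{conj}

The attractor condition makes sense in any dimension.

\begin{defn}\label{defn:attractor}
A Calabi-Yau $d$-fold $X$ is an \emph{attractor} for a class $\gamma\in H^d(X,\mb Z)$ if
\[
\gamma\perp H^{d-1,1}(X)\qquad\text{and}\qquad \gamma^{d,0}\neq 0 .
\]
\end{defn}

Lam and Tripathy \cite[Theorem 1.1.3]{LT} proved that, if the Zilber-Pink conjecture holds, then the analogue of Conjecture \ref{conj:moore} fails in every odd dimension other than $1,3,5,9$. We prove their theorem without its hypothesis, and in dimensions $5$ and $9$ as well.

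\begin{thm}\label{thm:main}
For every odd $d\ge 5$ there is an attractor Calabi-Yau $d$-fold $X$ which is not defined over $\qbar$. Moreover, $X$ is an isolated attractor in its full deformation space, and $h^{p,0}(X)=0$ for $0<p<d$.
\end{thm}

The variety $X$ is a crepant resolution of the quotient of $E^d$ by the group of even sign changes, where
\[
E=\mb C/(\mb Z+\mb Z\rho),\qquad \rho=i\cdot 2^{1/(d-1)} .
\]
For $d=3$ this curve has complex multiplication, and the argument says nothing about Conjecture \ref{conj:moore} itself.

Our varieties differ from those of \cite{LT}. Beyond their main theorem, Lam and Tripathy deduce from the Zilber-Pink conjecture that the algebraic attractors are not Zariski dense in their particular family. We do not address that further statement; see Remark \ref{rmk:dense} for the situation in our family.

\subsection{History of the problem and related works}
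Attractors were found by Ferrara, Kallosh and Strominger \cite{FKS}. Moore \cite{Moo} began the study of their arithmetic, and the condition in arbitrary dimension comes from Brunner and Roggenkamp \cite{BR}. Lam \cite{Lam} proved that attractors are CM points for Gross's weight three variations of Hodge structure over Shimura varieties. The moduli of our varieties are those of $d$ elliptic curves, so Theorem \ref{thm:main} shows that this phenomenon does not persist in higher weight.

The closest earlier work is \cite{LT}, from which we take the idea of confronting the algebraic period ratios of an attractor with a transcendence theorem. Lam and Tripathy work with Dolgachev's cyclic covers of projective space. They use a theorem of Shiga and Wolfart \cite{SW}, which rests on W\"ustholz's analytic subgroup theorem, to place the algebraic attractors on special subvarieties of a unitary Shimura variety. They conclude with an infinitesimal Torelli theorem, the monodromy results of Deligne and Mostow, and the Zilber-Pink conjecture. A proof of that conjecture has recently been announced \cite{OAI}; we make no use of it. Of all these tools we keep only the classical genus one case of the transcendence theorem, due to Schneider \cite{Sch}.

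Our geometric ingredients are known. The varieties are due to Borcea \cite{Bor} for $d=3$ and to Cynk and Hulek \cite[\S 2]{CH} in general, as is the description of their middle cohomology. Tretkoff \cite{Tre} carried Schneider's theorem over to iterated constructions of this kind. Equations like those of Lemma \ref{lem:condition} are familiar in physics from the $STU$ model \cite{BKRSW} and from flux vacua on tori \cite{DGKT}. We prove what we need from these sources. The step that appears to be new is the choice of $\gamma$ in Section \ref{sec:explicit}, for which the equations have an isolated solution that is algebraic but not quadratic.

\subsection{Outline of proof of Theorem \ref{thm:main}}
Elliptic curves with periods $\tau_1,\dots,\tau_d$ determine a Calabi-Yau $d$-fold $X_\tau$ whose middle cohomology is the tensor product of their first cohomology groups. A rational class is then the same as a rational polynomial $P(z_1,\dots,z_d)$ of degree at most one in each variable. The attractor condition says that $P$ is nonzero at $\tau$ but vanishes as soon as one coordinate of $\tau$ is conjugated. For
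\[
P=z_1+\dots+z_d+c\,z_1\cdots z_d
\]
and $\tau=(\rho,\dots,\rho)$ with $\rho$ purely imaginary, this is the single equation $c\rho^{d-1}=d-2$. So $\rho=i\cdot 2^{1/(d-1)}$ gives an attractor. For $d\geq 5$ this number is not quadratic, and hence $j(\rho)$ is transcendental.

\subsection{Outline of the rest of the paper}
Section \ref{sec:conj} restates the attractor condition and defines isolated attractors. Section \ref{sec:kummer} constructs the varieties $X_\tau$ and reduces both the attractor condition and the question of algebraicity to the elliptic curves. Section \ref{sec:explicit} exhibits the attractor, and Section \ref{sec:trans} finishes the proof.

\subsection{Notations and conventions}
A Calabi-Yau variety is a smooth connected complex projective variety with trivial canonical bundle. It is \emph{defined over} $\qbar$, or \emph{algebraic}, if it is isomorphic to the base change of a variety over $\qbar\subset\mb C$. Cohomology has rational coefficients unless others are indicated. We write $\HH$ for the upper half plane, $E_t=\mb C/(\mb Z+\mb Zt)$ for $t\in\HH$, and $j(t)$ for the $j$-invariant of $E_t$. For $\tau\in\HH^d$ we put
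\[
\tau^{(k)}=(\tau_1,\dots,\tau_{k-1},\overline{\tau_k},\tau_{k+1},\dots,\tau_d)\in\mb C^d .
\]
Numbered references to \cite{LT} are to the arXiv version.

\section{The Attractor Conjecture}\label{sec:conj}

Let $X$ be a Calabi-Yau $d$-fold, let $\Omega$ span $H^{d,0}(X)$, and write $\langle\alpha,\beta\rangle=\int_X\alpha\cup\beta$ on $H^d(X,\mb C)$. Definition \ref{defn:attractor} reads
\begin{equation}\label{eqn:attractor}
\langle\gamma,\Omega\rangle\neq0,\qquad \langle\gamma,\eta\rangle=0\quad\text{for all }\eta\in H^{d-1,1}(X).
\end{equation}
Since $\gamma$ is real, the Hermitian pairing used in \cite{LT} gives the same condition. Since \eqref{eqn:attractor} is unchanged by scaling $\gamma$, we may use rational classes and clear denominators afterwards.

\begin{defn}
An attractor $X$ for $\gamma$ is \emph{isolated} if, in some neighborhood of the base point of the Kuranishi space of $X$, no other fiber satisfies \eqref{eqn:attractor} for the parallel transport of $\gamma$.
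\end{defn}

The higher-dimensional Attractor Conjecture, as formulated in \cite[\S 2]{LT}, asserts that \eqref{eqn:attractor} forces $X$ to be defined over $\qbar$. It is meant as a statement about isolated points, because a continuous family of attractors would contradict it trivially. The condition $\gamma^{d,0}\ne0$ excludes such families for the varieties of \cite{LT}, but not in general (see \S\ref{subsec:digression}). For this reason we include isolation in Theorem \ref{thm:main}.

\section{Kummer Calabi-Yau varieties}\label{sec:kummer}

\subsection{Defining the Calabi-Yaus}
We iterate the construction of a Kummer surface, following \cite[\S 2]{CH}.

\begin{constr}\label{constr}
Let $E_1,E_2,\dots$ be elliptic curves. We construct Calabi-Yau $n$-folds $X_n$, each with a nowhere vanishing holomorphic $n$-form $\Omega_n$ and an involution $\iota_n$, such that $\iota_n^*\Omega_n=-\Omega_n$ and the fixed locus $F_n$ of $\iota_n$ is a smooth divisor.

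Start with $(X_1,\Omega_1,\iota_1)=(E_1,dz,-1)$. Given $X_n$, write $E=E_{n+1}$ and let $Z$ be the blow-up of $X_n\times E$ along $B=F_n\times E[2]$. The commuting involutions $\iota_n\times1$ and $1\times(-1)$ fix $B$ pointwise, so they lift to $Z$. Let $X_{n+1}$ be the quotient of $Z$ by their product. It is projective, and the two involutions induce the same involution $\iota_{n+1}$ on it.

We check the required properties. Away from $B$ the quotient map is \'etale. Near a point of $B$, choose coordinates $(u,w_1,\dots,w_{n-1})$ on $X_n$ and $v$ on $E$ in which the two involutions are $u\mapsto-u$ and $v\mapsto-v$. The corresponding part of $X_{n+1}$ is covered by two charts, with coordinates
\[
(u^2,\,v/u,\,w)\qquad\text{and}\qquad(u/v,\,v^2,\,w).
\]
Thus $X_{n+1}$ is smooth. Since
\[
d(u^2)\wedge d(v/u)=2\,du\wedge dv=d(u/v)\wedge d(v^2),
\]
the invariant form $\Omega_n\wedge dz$ descends to a nowhere vanishing holomorphic form $\Omega_{n+1}$, which $\iota_{n+1}$ negates. In the two charts, $\iota_{n+1}$ changes the sign of $v/u$ and of $u/v$ respectively. Its fixed locus is therefore the image of the strict transforms of $F_n\times E$ and $X_n\times E[2]$, which are disjoint. This is a smooth divisor, and
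\begin{equation}\label{eqn:fixed}
F_{n+1}\cong\big(F_n\times\mb P^1\big)\sqcup\big((X_n/\iota_n)\times E[2]\big).
\end{equation}
\end{constr}

\subsection{Hodge structures of Kummer Calabi-Yaus}
Write $H^*(X_n)^\pm$ for the two eigenspaces of $\iota_n$.

\begin{lem}\label{lem:hodge}
There is a natural isomorphism of Hodge structures
\[
H^*(X_n)^-\cong H^1(E_1)\otimes\dots\otimes H^1(E_n),
\]
and only Hodge types $(p,p)$ occur in $H^*(X_n)^+$ and in $H^*(F_n)$. In particular $h^{p,0}(X_n)=0$ for $0<p<n$, and $H^n(X_n)=H^*(X_n)^-$ when $n$ is odd.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. The blow-up formula \cite[Theorem 7.31]{Voi} gives
\[
H^*(Z)=\big(H^*(X_n)\otimes H^*(E)\big)\oplus H^{*-2}(B)(-1).
\]
Both involutions act trivially on the last summand, because they fix $B$ pointwise. Taking invariants under their product, we find
\begin{align*}
H^*(X_{n+1})^-&=H^*(X_n)^-\otimes H^1(E),\\
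H^*(X_{n+1})^+&=\big(H^*(X_n)^+\otimes(H^0(E)\oplus H^2(E))\big)\oplus H^{*-2}(B)(-1).
\end{align*}
As $B$ consists of four copies of $F_n$, this proves the claims about $X_{n+1}$. The claim about $F_{n+1}$ follows from \eqref{eqn:fixed} and $H^*(X_n/\iota_n)=H^*(X_n)^+$.
\end{proof}

\begin{notation}
From now on $d\ge3$ is odd. For $\tau\in\HH^d$, let $X_\tau$ be the variety $X_d$ built from $E_{\tau_1},\dots,E_{\tau_d}$. Construction \ref{constr} applies equally to families of elliptic curves, so the $X_\tau$ form a smooth proper family over $\HH^d$.

Let $a,b$ be the basis of $H^1(E_t)$ dual to the lattice basis $1,t$, so that $[dz]=a+tb$ and $[d\bar z]=a+\bar tb$. Lemma \ref{lem:hodge} identifies $H^d(X_\tau)$ with $V=(\mb Qa\oplus\mb Qb)^{\otimes d}$, compatibly with parallel transport. For $z\in\mb C^d$ put
\[
\omega(z)=(a+z_1b)\otimes\dots\otimes(a+z_db)\in V\otimes\mb C .
\]
Then
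\begin{equation}\label{eqn:hodge}
H^{d,0}(X_\tau)=\mb C\,\omega(\tau),\qquad H^{d-1,1}(X_\tau)=\bigoplus_{k=1}^d\mb C\,\omega(\tau^{(k)}).
\end{equation}
\end{notation}

\begin{cor}\label{cor:complete}
The germ of $\HH^d$ at $\tau$ is the Kuranishi space of $X_\tau$.
\end{cor}

\begin{proof}
Contraction with the volume form $\omega(\tau)$ identifies $H^1(X_\tau,T_{X_\tau})$ with $H^{d-1,1}(X_\tau)$. It carries the Kodaira-Spencer class of $\partial/\partial\tau_k$, up to sign, to the $(d-1,1)$-component of
\[
\frac{\partial\omega}{\partial z_k}(\tau)=\frac{\omega(\tau)-\omega(\tau^{(k)})}{\tau_k-\overline{\tau_k}} ;
\]
see \cite[Chapter 10]{Voi}. By \eqref{eqn:hodge} these $d$ components form a basis. A family with smooth base and bijective Kodaira-Spencer map is the Kuranishi family, by the completeness theorem of \cite{KS}.
\end{proof}

\subsection{The attractor condition for Kummer Calabi-Yau varieties}

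\begin{lem}\label{lem:condition}
Let $P\in\mb Q[z_1,\dots,z_d]$ have degree at most one in each variable. There is a class $\gamma_P\in V$ such that, for all $\tau\in\HH^d$, the variety $X_\tau$ is an attractor for $\gamma_P$ if and only if
\begin{equation}\label{eqn:poly}
P(\tau)\neq0\qquad\text{and}\qquad P(\tau^{(1)})=\dots=P(\tau^{(d)})=0 .
\end{equation}
\end{lem}

\begin{proof}
The coordinates of $\omega(z)$ in the standard basis of $V$ are the $2^d$ squarefree monomials in $z_1,\dots,z_d$. So some rational linear form on $V$ sends $\omega(z)$ to $P(z)$ for all $z$. By Poincar\'e duality this form is $\langle\gamma_P,\cdot\,\rangle$ for some $\gamma_P\in V$. Now \eqref{eqn:hodge} turns \eqref{eqn:attractor} into \eqref{eqn:poly}.
\end{proof}

\subsection{Algebraicity of the associated curves}
For a Calabi-Yau $d$-fold $X$, let $K(X)\subset\mb C$ be the field generated by the ratios of the nonzero periods of a holomorphic volume form. It depends only on the isomorphism class of the complex variety $X$. By \eqref{eqn:hodge},
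\[
K(X_\tau)=\mb Q(\tau_1,\dots,\tau_d).
\]

\begin{prop}\label{prop:descent}
If $X_\tau$ is defined over $\qbar$, then $j(\tau_k)\in\qbar$ for every $k$.
\end{prop}

\begin{proof}
Suppose that $j(\tau_k)$ is transcendental. The sets $K(X_\tau)$ and $j^{-1}(\qbar)$ are countable, so we can choose $t\in\HH$ outside both. Since $j(\tau_k)$ and $j(t)$ are transcendental, some $\sigma\in\Aut(\mb C/\qbar)$ sends the first to the second. The $\sigma$-conjugates of the curves $E_{\tau_1},\dots,E_{\tau_d}$ are then isomorphic to $E_{\tau'_1},\dots,E_{\tau'_d}$ for some $\tau'\in\HH^d$ with $\tau_k'=t$.

Products, fixed loci, blow-ups and finite quotients all commute with base change along $\sigma$, so $X_\tau^\sigma\cong X_{\tau'}$. On the other hand $X_\tau^\sigma\cong X_\tau$, because $X_\tau$ is defined over $\qbar$. Hence $t\in K(X_{\tau'})=K(X_\tau)$, contrary to the choice of $t$.
\end{proof}

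\subsection{A brief digression: non-isolated attractors}\label{subsec:digression}
If one does not ask for isolation, then no transcendence theory is needed at all. This observation is not used later. Let $d\geq5$ and consider the integer polynomial
\[
P=(z_1+z_2)\Big(\prod_{k=3}^d(z_k+i)+\prod_{k=3}^d(z_k-i)\Big).
\]
For every real $s>0$, the point $\tau=(is,is,i,\dots,i)$ satisfies \eqref{eqn:poly}. Indeed $P(\tau)=s(2i)^{d-1}$, conjugating $\tau_1$ or $\tau_2$ makes the first factor vanish, and conjugating any other coordinate makes both products vanish. The fields $K(X_\tau)=\mb Q(i,s)$ are uncountable in number, whereas only countably many varieties are defined over $\qbar$ up to isomorphism. So some of these attractors are not defined over $\qbar$.

This already gives the literal statement of \cite[Theorem 1.1.3]{LT}. The next two sections give isolated attractors, as the conjecture intends.

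\section{An explicit attractor}\label{sec:explicit}

Put
\begin{equation}\label{eqn:choice}
\rho=i\cdot2^{1/(d-1)},\qquad c=\frac{d-2}{\rho^{d-1}},\qquad P=z_1+\dots+z_d+c\,z_1\cdots z_d .
\end{equation}
Since $d$ is odd we have $\rho^{d-1}=\pm2$, so $c$ is rational and Lemma \ref{lem:condition} applies to $P$.

\begin{prop}\label{prop:explicit}
The variety $X_{(\rho,\dots,\rho)}$ is an isolated attractor for $\gamma_P$.
\end{prop}

\begin{proof}
We have $\bar\rho=-\rho$ and $c\rho^d=(d-2)\rho$. So at $\tau=(\rho,\dots,\rho)$,
\[
P(\tau)=d\rho+c\rho^d=(2d-2)\rho\ne0,\qquad P(\tau^{(k)})=(d-2)\rho-c\rho^d=0 .
\]
Thus $X_{(\rho,\dots,\rho)}$ is an attractor for $\gamma_P$. By Corollary \ref{cor:complete}, isolation will follow once we show that \eqref{eqn:poly} has only finitely many solutions in $\HH^d$.

Let $\tau$ be any solution, and put $S=\sum_k\tau_k$, $N=c\prod_k\tau_k\neq0$ and $y_k=\Imag\tau_k>0$. The equation $P(\tau^{(k)})=0$ reads
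\begin{equation}\label{eqn:kth}
S-2iy_k=-N\,\overline{\tau_k}/\tau_k .
\end{equation}
Taking absolute values gives $(\Real S)^2+(\Imag S-2y_k)^2=|N|^2$. Subtracting these identities for two indices $k\ne l$, we get
\[
(y_k-y_l)(\Imag S-y_k-y_l)=0 .
\]
The second factor is the sum of the remaining $d-2\geq1$ imaginary parts, so it is positive, and $y_k=y_l$. Now \eqref{eqn:kth} gives $\overline{\tau_k}/\tau_k=\overline{\tau_l}/\tau_l$. Hence $\tau_k$ and $\tau_l$ have the same argument in $(0,\pi)$ as well as the same imaginary part, and they are equal.

Write the common value of the coordinates as $re^{i\theta}$, with $r>0$ and $0<\theta<\pi$. Dividing $P(\tau^{(k)})=0$ by $re^{i(d-2)\theta}$ gives
\[
(d-1)e^{-i(d-3)\theta}+e^{-i(d-1)\theta}=-c\,r^{d-1}.
\]
This determines $r$ from $\theta$. Its imaginary part says that $\theta$ is a zero of
\[
(d-1)\sin\big((d-3)\theta\big)+\sin\big((d-1)\theta\big),
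\]
and this nonzero trigonometric polynomial has only finitely many zeros in $(0,\pi)$.
\end{proof}

\section{Transcendence}\label{sec:trans}

We need one classical result; for a textbook proof see \cite[Chapter 6]{Bak}.

\begin{thm}[Schneider \cite{Sch}]\label{thm:schneider}
If $t\in\HH$ is algebraic and $[\mb Q(t):\mb Q]>2$, then $j(t)$ is transcendental.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\ge5$ be odd, let $\rho$ be as in \eqref{eqn:choice}, and let $X=X_{(\rho,\dots,\rho)}$. By Construction \ref{constr} and Lemma \ref{lem:hodge}, $X$ is a Calabi-Yau $d$-fold with $h^{p,0}(X)=0$ for $0<p<d$. By Proposition \ref{prop:explicit}, it is an isolated attractor for a suitable integral multiple of $\gamma_P$.

The number $\rho$ is algebraic. Its square $-2^{2/(d-1)}$ is real, and is irrational because $d\ge5$. So $\mb Q(\rho)$ is not an imaginary quadratic field, and $j(\rho)$ is transcendental by Theorem \ref{thm:schneider}. By Proposition \ref{prop:descent}, $X$ is not defined over $\qbar$.
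\end{proof}

\begin{rmk}\label{rmk:dense}
Such counterexamples are dense in moduli. A substitution $z_k\mapsto\alpha_kz_k+\beta_k$ with $\alpha_k\in\mb Q_{>0}$ and $\beta_k\in\mb Q$ preserves $\HH^d$, commutes with conjugating a coordinate, and permutes the polynomials of Lemma \ref{lem:condition}. So every point $(\alpha_1\rho+\beta_1,\dots,\alpha_d\rho+\beta_d)$ is an isolated attractor, and for $d\geq5$ the proof above shows that none of them is defined over $\qbar$.

Replacing $\rho$ by $i$ in Section \ref{sec:explicit} and in these substitutions gives a dense set of attractors built from CM elliptic curves, and these are defined over $\qbar$. This agrees with the expectation of \cite[Conjecture 1.1.4]{LT} that algebraic attractors are dense when the moduli space is a Shimura variety.
\end{rmk}

\end{document}
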